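\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\sub}[2]{\vskip3mm\noindent\textbf{#1.} \textsc{#2.}\ }

\begin{document}

\begin{center}
{\Large Brownian first hitting of a disc and a ball:\\[1mm]
a short derivation of the space-time asymptotics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip6mm\noindent
{\it running head}: Brownian first hitting of a ball

\vskip2mm\noindent
{\it key words}: caloric measure, Brownian bridge, time inversion, tangent approximation

\vskip2mm\noindent
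{\it AMS Subject classification}: Primary 60J65, Secondary 60J45, 60J60.

\begin{abstract}
Let a Brownian motion in $\R^d$, $d\ge2$, start at distance $x$ from the center of a ball and be conditioned to reach the ball first at time $t$. Uchiyama determined the asymptotic form of the density of the hitting site when $x/t$ tends to zero, to a positive constant, or to infinity. We give short proofs of these theorems. The last and hardest one follows, in all dimensions at once, from a comparison with two drifted linear Brownian motions and optional stopping of one martingale. The argument gives explicit bounds valid for all $x$ and $t$. Near the equator it replaces the known two-sided estimate by an asymptotic equality.
\end{abstract}

\section{Introduction}

The joint law of the time $t$ and the site $\xi$ at which a Brownian motion started at $\x$ first meets the unit ball is the lateral part of the caloric measure of the exterior of a cylinder. Its Laplace--Gegenbauer transform was computed by Wendel \cite{W}, and the asymptotic form of its time marginal is given in \cite{Ubes}. Uchiyama \cite{U} found the asymptotic form of the conditional density of $\xi$ given $t$, which is governed by $v=|\x|/t$. His results are applied to general bounded sets in \cite{Uset}. Hamana and Matsumoto \cite{HM} have since studied the expansion of the joint density in spherical harmonics, with asymptotics for a fixed starting point.

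That expansion suffices when $v$ is bounded. The main difficulty is the case $v\to\infty$, treated in Theorem 2.4 of \cite{U}. Its proof, the only one we know of, takes up Sections 4 to 6 of that paper. It goes through fine short-time estimates of the hitting density, then an analysis of several repeated integrals in the plane, and then an adaptation to $d\ge3$. Here we obtain the theorem from two short lemmas. Let $R$ be the ratio of the joint density to the free heat kernel. The first lemma encloses $R$ between two elementary functions. These are far apart at the starting point, but they come close together along the Brownian bridge from $\x$ to $\xi$. The second lemma uses the fact that $R$ is a martingale along this bridge to carry the improvement back to the starting point. The first lemma is explicit in the dimension, so it also controls the expansion for bounded $v$, where it replaces the Harnack-type argument of \cite[Section 3.2]{U}.

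The ingredients have the following origins. The time inversion of the bridge is Doob's \cite{Do}. The lower bound in Lemma \ref{lem1} and the idea of stopping on the tangent plane are in \cite[Section 5.1]{U}; they correspond to the tangent approximation for one-dimensional curved boundaries \cite{J,L}. Lemma \ref{lem2} may be regarded as a multidimensional form, with an error bound, of Durbin's formula for a first passage density \cite{Du}. For the interior of a ball, half-space comparisons are used in \cite{MS}. For bounded $v$ we keep the scheme of \cite{U}, which combines the expansion with the hitting time asymptotics of \cite{Ubes}. No result of \cite{U} is assumed.

\section{Notation and Main Results}

Theorems 2.1 through 2.4 below carry the same numbers as in \cite{U}.

\sub{2.1}{Notation}
Let $B_t$ be a standard Brownian motion in $\R^d$, $d\ge2$, with law $P_\x$ when started at $\x$. Let $U$ be the open unit ball, $D=\{|\x|>1\}$ and $\sigma=\inf\{t>0:|B_t|\le1\}$. For $\x\in D$, $t>0$ and $\xi\in\partial U$ put
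\[
x=|\x|,\qquad v=\frac xt,\qquad \cos\theta=\frac{\x\cdot\xi}{x}\quad(0\le\theta\le\pi),\qquad
b=\frac{(\x-\xi)\cdot\xi}{t}=v\cos\theta-\frac1t .
\]
We also write $z^+=\max\{z,0\}$ and
\[
\nu=\frac d2-1,\qquad \kappa=\frac{d-1}2,\qquad
p_t(x)=p^{(d)}_t(x)=\frac{e^{-x^2/2t}}{(2\pi t)^{d/2}},\qquad
\omega_{d-1}=\frac{2\pi^{d/2}}{\Gamma(d/2)} .
\]
The surface measure on $\partial U$ is $|d\xi|$, and $m(d\xi)=|d\xi|/\omega_{d-1}$ is the uniform probability. The letter $\beta$ always denotes a standard linear Brownian motion started at $0$. Unspecified constants may depend on $d$ and on the fixed parameters $M$, $t_0$ appearing below.

Let $p^0_t(\x,\y)$ be the transition density of $B$ killed at $\sigma$. We use the following classical facts. This kernel is symmetric, smooth up to $\partial U$ and zero there. The ratio $p^0_t(\x,\y)/p_t(|\x-\y|)$ is the probability that the Brownian bridge of duration $t$ from $\x$ to $\y$ stays in $D$. Finally (see the Appendix),
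\begin{equation}\label{flux}
k(\x,t,\xi):=\frac{P_\x[B_\sigma\in d\xi,\ \sigma\in dt]}{|d\xi|\,dt}
=\lim_{\e\downarrow0}\frac{p^0_t(\x,(1+\e)\xi)}{2\e}.
\end{equation}

\sub{2.2}{Density of the hitting time}
For $\mu\ge0$ let $q^\mu(x,t)$ be the density of the first passage time to $1$ of the Bessel process of order $\mu$ started at $x>1$. It is positive and smooth, and $q^\nu=\int k\,|d\xi|$. Put $\Lambda_\mu(v)=(2\pi)^{\mu+1}/(2v^\mu K_\mu(v))$, where $K_\mu$ is the modified Bessel function of the second kind. Then $0<\Lambda_\mu(0+)<\infty$ for $\mu>0$, and $\Lambda_0(v)\sim\pi/\log(1/v)$ as $v\downarrow0$. The next result is an input of \cite{U} as well. We use it only for bounded $v$, and not at all for Theorem \ref{T4}.

\vskip2mm\noindent
\textbf{Theorem A} (\cite{Ubes}). {\it For each $\mu>0$, uniformly for $x>1$, as $t\to\infty$,
\[
q^\mu(x,t)\sim\Lambda_\mu(v)\,p_t^{(2\mu+2)}(x)\,(1-x^{-2\mu}).
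\]
In the same sense $q^0(x,t)/p^{(2)}_t(x)$ is asymptotic to $4\pi\log x/(\log t)^2$ for $x\le\sqrt t$, and to $\Lambda_0(v)$ for $x>\sqrt t$.}

\sub{2.3}{Density of the hitting site given $\sigma=t$}
Define
\[
g(\theta;x,t)=\frac{P_\x[B_\sigma\in d\xi\mid\sigma=t]}{m(d\xi)}=\frac{\omega_{d-1}\,k(\x,t,\xi)}{q^\nu(x,t)} .
\]
Conditional expectations given $\sigma=t$ are always taken in the version continuous in $t$. By Brownian scaling the corresponding density for a ball of radius $a$ is $g(\theta;x/a,t/a^2)$, so that $v$ becomes $av$. Thus nothing is lost by taking the radius to be $1$.

\begin{Thm}\label{T1}
Let $d=2$, $\x=(x,0)$, and let $\arg B_s$ be the continuous argument with $\arg B_0=0$. For $\lambda\in\R$, as $t\to\infty$ and $x/t\to v_0\in(0,\infty)$,
\[
E_\x[e^{i\lambda\arg B_\sigma}\mid\sigma=t]\longrightarrow K_0(v_0)/K_\lambda(v_0).
\]
\end{Thm}

Put $\ell(x,t)=1$ if $d\ge3$. If $d=2$, put $\ell(x,t)=(\log t)^2/\log(x+2)$ for $x\le\sqrt t$ and $\ell(x,t)=\max\{1,\log(t/x)\}$ for $x>\sqrt t$.

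\begin{Thm}\label{T2}
Uniformly for $x>1$ and $0\le\theta\le\pi$, as $t\to\infty$ and $v\to0$,
\[
g(\theta;x,t)=1+O\big(v\,\ell(x,t)\big).
\]
\end{Thm}

Let $H_0=1$. For $n\ge1$ let $H_n(\theta)=2\cos n\theta$ if $d=2$, and $H_n(\theta)=(1+n/\nu)C_n^\nu(\cos\theta)$ if $d\ge3$, where $C^\nu_n$ is the Gegenbauer polynomial. Put
\[
G(\theta;v)=\sum_{n=0}^\infty\frac{K_\nu(v)}{K_{\nu+n}(v)}H_n(\theta)\quad(v>0),\qquad G(\theta;0)=1 .
\]

\begin{Thm}\label{T3}
The function $G$ is continuous on $[0,\pi]\times[0,\infty)$. For each $M>1$, uniformly for $1<x\le Mt$ and $0\le\theta\le\pi$,
\[
g(\theta;x,t)-G(\theta;x/t)\longrightarrow0\qquad(t\to\infty).
\]
\end{Thm}

The next theorem is the main one.

\begin{Thm}\label{T4}
Fix $t_0>0$ and $M\ge1$. The following hold uniformly for $t\ge t_0$ and for $\theta$ in the indicated ranges, as $v\to\infty$.

{\rm(i)} If $0\le\theta\le\frac12\pi-v^{-1/3}$, then
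\[
\frac{g(\theta;x,t)}{\omega_{d-1}}=\Big(\frac v{2\pi}\Big)^{(d-1)/2}e^{-v(1-\cos\theta)}\cos\theta\,
\Big[1+O\Big(\frac1{v\cos^3\theta}\Big)\Big].
\]

{\rm(ii)} If $|\theta-\frac12\pi|\le Mv^{-1/3}$, then
\[
\frac{g(\theta;x,t)}{\omega_{d-1}}\sim\Big(\frac v{2\pi}\Big)^{(d-1)/2}e^{-v(1-\cos\theta)}\,
\frac{F(v^{1/3}\cos\theta)}{v^{1/3}},
\]
where $F$ is a positive continuous function on $\R$ that does not depend on $d$.
\end{Thm}

In (ii) the factor $F(v^{1/3}\cos\theta)$ is bounded away from zero and infinity, so the case $M=1$ contains the two-sided estimate stated in \cite{U}.

\begin{Cor}\label{cor}
Uniformly for $t\ge t_0$ and $0\le\theta\le\pi$, as $v\to\infty$,
\[
\Big(\frac{2\pi}v\Big)^{(d-1)/2}e^{v(1-\cos\theta)}\,\frac{g(\theta;x,t)}{\omega_{d-1}}=(\cos\theta)^++O(v^{-1/3}).
\]
\end{Cor}

Theorem \ref{T4}(i) and the corollary come from explicit bounds for the ratio
\[
R=R(\x,t,\xi):=k(\x,t,\xi)/p_t(|\x-\xi|).
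\]

\begin{Prop}\label{prop}
For all $\x\in D$, $t>0$ and $\xi\in\partial U$,
\begin{align}
0\le R-b^+&\le(|\x-\xi|/t)^{2/3}+d,\label{all}\\
0\le R-b&\le\frac{v^2\sin^2\theta}{2b^2}+d-1\qquad\text{if } b>0.\label{lit}
\end{align}
\end{Prop}

Section 3 contains the two basic lemmas. Section 4 treats bounded $v$. Section 5, which does not depend on Section 4, proves Proposition \ref{prop}, Theorem \ref{T4} and Corollary \ref{cor}.

\section{Two Estimates of the Hitting Density}

Let $W$ be a standard Brownian motion in $\R^d$ started at the origin. The Gaussian process
\begin{equation}\label{bridge}
X_s=\y+(t-s)\Big(\frac{\x-\y}t+W_u\Big),\qquad u=\frac1{t-s}-\frac1t\qquad(0\le s<t)
\end{equation}
has the mean and covariance of the Brownian bridge of duration $t$ from $\x$ to $\y$, and so is such a bridge. The new time $u$ runs over $[0,\infty)$, and
\begin{equation}\label{avoid}
|X_s|>1\iff|\x/t+u\y+W_u|>u+1/t .
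\end{equation}

\sub{3.1}{Comparison with drifted linear motions}

\begin{Lem}\label{lem1}
For all $d\ge2$, $\x\in D$, $t>0$ and $\xi\in\partial U$,
\[
b^+\le R(\x,t,\xi)\le\frac{x-1}t+\kappa .
\]
\end{Lem}

\begin{proof}
Let $\y=(1+\e)\xi$ with $\e>0$, and put
\[
Z_u=\y/t+u\x+W_u,\qquad\rho_u=|Z_u|-u-1/t .
\]
By (\ref{avoid}) with $\x$ and $\y$ interchanged, $p^0_t(\x,\y)/p_t(|\x-\y|)$ is the probability that $\rho_u>0$ for all $u\ge0$. Since $|Z_u|\ge Z_u\cdot\xi$,
\[
\rho_u\ge\e/t+W_u\cdot\xi+tb\,u .
\]
On the other hand, It\^o's formula gives
\[
d\rho_u=d\beta_u+\Big(\frac{\x\cdot Z_u}{|Z_u|}-1+\frac\kappa{|Z_u|}\Big)du .
\]
Up to the first zero of $\rho$ we have $|Z_u|\ge1/t$, and therefore
\[
\rho_u\le\e/t+\beta_u+(x-1+\kappa t)u .
\]
A linear Brownian motion with drift $\alpha$ started at $z>0$ stays positive forever with probability $1-e^{-2z\alpha^+}$. Hence
\begin{equation}\label{kernel}
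1-e^{-2\e b^+}\le\frac{p^0_t(\x,\y)}{p_t(|\x-\y|)}\le2\e\Big(\frac{x-1}t+\kappa\Big).
\end{equation}
Divide by $2\e$ and apply (\ref{flux}).
\end{proof}

\sub{3.2}{A martingale along the bridge}
Now take $\y=\xi$ in (\ref{bridge}), so that $X_s=\xi+(t-s)V_u$, where
\[
V_u=\frac{\x-\xi}t+W_u .
\]
The normal component $N_u=V_u\cdot\xi$ is a linear Brownian motion started at $b$. The tangential component $V_u-N_u\xi$ is an independent $(d-1)$-dimensional Brownian motion, started at distance $v\sin\theta$ from the origin. We have
\begin{equation}\label{height}
\frac{|X_s|^2-1}{2(t-s)}=N_u+\frac{|V_u|^2}{2(u+1/t)} .
\end{equation}
Let $\tau$ be the first $u$ at which this quantity vanishes. It is the time, on the clock $u$, at which $X$ reaches $\partial U$.

\begin{Lem}\label{lem2}
For every bounded stopping time $S>0$ of $W$,
\[
0\le R(\x,t,\xi)-E[N_S^+;\tau>S]\le E\Big[\frac{|V_S|^2}{2S}\Big]+\kappa .
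\]
\end{Lem}

\begin{proof}
Let $0<s<t$. In the identity $p^0_t(\x,\y)=E_\x[p^0_{t-s}(B_s,\y);\sigma>s]$ put $\y=(1+\e)\xi$, divide by $2\e$ and let $\e\downarrow0$. By (\ref{kernel}) dominated convergence applies and gives
\[
k(\x,t,\xi)=E_\x[k(B_s,t-s,\xi);\sigma>s].
\]
By the Markov property, $k(B_s,t-s,\xi)\one(\sigma>s)$, $0\le s<t$, is then a $P_\x$-martingale. On $[0,s]$ the law of $X$ has density $p_{t-s}(|B_s-\xi|)/p_t(|\x-\xi|)$ with respect to $P_\x$. Consequently
\[
Q_u:=R(X_s,t-s,\xi)\,\one(\tau>u),\qquad u\ge0,
\]
is a right-continuous martingale, and $R(\x,t,\xi)=E[Q_S]$.

Apply Lemma \ref{lem1} at the point $(X_s,t-s)$. Its lower bound there is $N_u^+$. In its upper bound use $|X_s|-1\le\frac12(|X_s|^2-1)$ and (\ref{height}). The result is
\[
0\le Q_u-N_u^+\one(\tau>u)\le\frac{|V_u|^2}{2u}+\kappa .
\]
Put $u=S$ and take expectations.
\end{proof}

\section{Proofs of Theorems \ref{T1} through \ref{T3}}

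We first express the quantities in question through the $q^\mu$. We then use Lemma \ref{lem1} to bound the terms of the resulting series.

\sub{4.1}{The angular clock and the proof of Theorem \ref{T1}}
Put $A_s=\int_0^s|B_r|^{-2}dr$ and write $d|B_s|=d\beta_s+\kappa|B_s|^{-1}ds$. For $\lambda\ge0$, It\^o's formula shows that
\[
(|B_s|/x)^\lambda\, e^{-\lambda(\lambda+2\nu)A_s/2},
\]
stopped at $\sigma$, is the exponential martingale of $\lambda\int_0^{s\wedge\sigma}|B_r|^{-1}d\beta_r$, whose integrand is bounded. By Girsanov's theorem it changes the order of the Bessel process $|B|$ from $\nu$ to $\nu+\lambda$ (a relation due to Yor \cite{Y}). Since $|B_\sigma|=1$,
\begin{equation}\label{psi}
\psi_\lambda(x,t):=\frac{x^\lambda q^{\nu+\lambda}(x,t)}{q^\nu(x,t)}
=E_\x\big[e^{-\lambda(\lambda+2\nu)A_\sigma/2}\,\big|\,\sigma=t\big].
\end{equation}
If $t\to\infty$ and $x/t\to v_0\in(0,\infty)$, Theorem A gives
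\begin{equation}\label{psilim}
\psi_\lambda(x,t)\longrightarrow\Big(\frac{v_0}{2\pi}\Big)^\lambda\frac{\Lambda_{\nu+\lambda}(v_0)}{\Lambda_\nu(v_0)}=\frac{K_\nu(v_0)}{K_{\nu+\lambda}(v_0)} .
\end{equation}
By the skew product representation \cite[Section 7.15]{IM}, $B_s/|B_s|$ is the position at time $A_s$ of a spherical Brownian motion independent of $|B|$. In particular, if $d=2$, then given $|B|$ the variable $\arg B_\sigma$ is centered Gaussian with variance $A_\sigma$. The expectation in Theorem \ref{T1} thus equals $\psi_{|\lambda|}(x,t)$. The theorem follows from (\ref{psilim}) and $K_{-\lambda}=K_\lambda$. \qed

\sub{4.2}{The series and a bound for its terms}
Integrate the upper bound of Lemma \ref{lem1} over the unit sphere of $\R^{d+2n}$, using $p_t(|\x-\xi|)\le e^vp_t(x)$ in that dimension. For all $n\ge1$, $x>1$ and $t>0$ this gives
\begin{align}
x^nq^{\nu+n}(x,t)&\le\omega_{d+2n-1}(v+\kappa+n)e^v\,x^np_t^{(d+2n)}(x)\nonumber\\
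&=\frac{2\pi^{d/2}(v+\kappa+n)e^v}{\Gamma(n+d/2)}\Big(\frac v2\Big)^np_t(x)
\le C(1+v)e^v\,\frac{v^n}{n!}\,p_t(x).\label{qn}
\end{align}
The function $H_n$ is the zonal harmonic of degree $n$, normalized so that $H_n(0)$ is the dimension of the space of spherical harmonics of that degree \cite[Chapter IV]{SW}. Thus $|H_n|\le H_n(0)\le d^n$, and the spherical Brownian motion has at time $A$ the density $\sum_ne^{-n(n+2\nu)A/2}H_n(\theta)$ with respect to $m$. The skew product and (\ref{psi}) now yield
\begin{equation}\label{series}
g(\theta;x,t)=1+\sum_{n=1}^\infty\psi_n(x,t)H_n(\theta).
\end{equation}
Indeed, by (\ref{qn}) the series $\sum d^n\psi_n$ converges locally uniformly in $t$. This justifies taking the conditional expectation term by term, and it shows that the sum is continuous in $(t,\theta)$.

\begin{Lem}\label{lem3}
For each $M>1$ there are $C$ and $t_1$ such that
\[
\psi_n(x,t)\le C\,\ell(x,t)\,(2v)^n/n!\qquad(n\ge1,\ t\ge t_1,\ 1<x\le Mt).
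\]
\end{Lem}

\begin{proof}
For $2\le x\le Mt$ and large $t$, Theorem A gives $p_t(x)/q^\nu(x,t)\le C\ell(x,t)$. Hence $\psi_n(x,t)\le C'\ell(x,t)v^n/n!$ by (\ref{qn}).

For $1<x<2$ and $t\ge4$ we have $2/t\le2v$ and $\ell(2,t)\le\ell(x,t)$, so it suffices to show that $\psi_n(x,t)\le\psi_n(2,t)$. Given $\sigma=t$, the process $\eta_s=|B_s|$ is the $h$-transform of the killed Bessel process by $q^\nu(\cdot,t-s)$. It stays in $(1,\infty)$ for $s<t$ and solves
\[
d\eta_s=d\beta_s+\big[\kappa/\eta_s+(\partial_x\log q^\nu)(\eta_s,t-s)\big]ds .
\]
The drift is locally Lipschitz, so the solutions started at $x$ and at $2$ and driven by the same $\beta$ cannot cross. The first has the larger value of $\int_0^t\eta_s^{-2}ds$, and the required inequality follows from (\ref{psi}).
\end{proof}

\sub{4.3}{Proofs of Theorems \ref{T2} and \ref{T3}}
By (\ref{series}) and Lemma \ref{lem3},
\[
|g(\theta;x,t)-1|\le C\ell(x,t)(e^{2dv}-1),
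\]
which proves Theorem \ref{T2}.

Letting $t\to\infty$ in Lemma \ref{lem3} with $v\in(0,M]$ fixed, we get
\[
K_\nu(v)/K_{\nu+n}(v)\le C(1+|\log v|)(2v)^n/n!\qquad(n\ge1).
\]
So $G$ is continuous on $[0,\pi]\times[0,M]$. By compactness it remains to show that $g(\cdot\,;x,t)\to G(\cdot\,;v_0)$ uniformly whenever $t\to\infty$ and $x/t\to v_0\in[0,M]$. For $v_0>0$ this follows from (\ref{psilim}), (\ref{series}) and Lemma \ref{lem3} by dominated convergence. For $v_0=0$ it follows from Theorem \ref{T2}, since $v\ell(x,t)\to0$. \qed

\section{Proof of Theorem \ref{T4}}

We apply Lemma \ref{lem2} at a constant time and at the hitting time of the tangent plane, and then normalize.

\sub{5.1}{Proof of Proposition \ref{prop}}
The lower bounds are in Lemma \ref{lem1}. For a constant time $S=u$ we have $E|V_u|^2=|V_0|^2+ud$, so Lemma \ref{lem2} gives
\begin{equation}\label{const}
0\le R-E[N_u^+;\tau>u]\le\frac{|V_0|^2}{2u}+d .
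\end{equation}
Since $E[N_u^+]\le b^++\frac12\sqrt u$, the choice $u=|V_0|^{4/3}$ proves (\ref{all}).

Let $b>0$, let $T$ be the first zero of $N$, and take $S=\min\{T,L\}$ with $L>0$ constant. Then $E[N_S^+]=E[N_S]=b$. The tangential component of $V$ is independent of $S$, and $N_S=0$ unless $S=L$. Therefore
\[
E\Big[\frac{|V_S|^2}S\Big]=v^2\sin^2\theta\;E\Big[\frac1S\Big]+(d-1)+\frac{E[N_S^2]}L .
\]
Let $L\to\infty$. Since $T<\infty$ a.s., $E[N_S^2]=b^2+E[S]=o(L)$. Since $T$ has the law of $b^2/\beta_1^2$, we have $E[1/S]\to E[1/T]=1/b^2$. Lemma \ref{lem2} now gives (\ref{lit}). \qed

\sub{5.2}{The limit near the equator}
For $\gamma\in\R$ and $L>0$ put
\[
I_L(\gamma)=\min_{0\le r\le L}\big\{1+2r(\gamma+\beta_r)\big\},\qquad
F_L(\gamma)=E\big[(\gamma+\beta_L)^+;\ I_L(\gamma)>0\big].
\]
If $I_L(\gamma)=0$, then $\min_{\delta\le r\le L}\{\gamma+\beta_r+1/(2r)\}=0$ for some rational $\delta\in(0,L)$. This minimum is the sum of $\beta_\delta$ and an independent variable, so its law has no atom. Hence $P[I_L(\gamma)=0]=0$, and $F_L$ is continuous by dominated convergence. Moreover $F_1(\gamma)>0$. Indeed, the set of paths with $I_1(\gamma)>0$ and $\gamma+\beta_1>0$ is open in the uniform topology and contains $r\mapsto(\gamma^2+1)r$, so it has positive Wiener measure.

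Consider any sequence along which $v\to\infty$, $t\ge t_0$ and $v^{1/3}\cos\theta\to\gamma$. By rotation we may keep $\xi$ fixed. Put $h=v^{2/3}$, so that $b/h\to\gamma$ and $|V_0|/v\to1$. By scaling we may take $W_{h^2r}=h\widetilde W_r$ with one fixed Brownian motion $\widetilde W$; let $\beta=\widetilde W\cdot\xi$. With $u=h^2r$ we have, almost surely and uniformly for $0\le r\le L$,
\[
\frac{N_u}h=\frac bh+\beta_r\to\gamma+\beta_r,\qquad
\frac{|V_u|}v=\Big|\frac{V_0}v+v^{-1/3}\widetilde W_r\Big|\to1 .
\]
Since $h^3=v^2$, the quantity (\ref{height}) has the same sign as
\[
\frac{|V_u|^2}{v^2}+2\Big(r+\frac1{th^2}\Big)\frac{N_u}h ,
\]
which tends uniformly to $1+2r(\gamma+\beta_r)$. Thus $\one(\tau>h^2L)\to\one(I_L(\gamma)>0)$ a.s. Take $u=h^2L$ in (\ref{const}) and divide by $h$. By dominated convergence,
\[
F_L(\gamma)\le\liminf\frac Rh\le\limsup\frac Rh\le F_L(\gamma)+\frac1{2L}.
\]
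As $L$ is arbitrary, $R/h$ converges, and its limit is $F(\gamma):=\lim_{L\to\infty}F_L(\gamma)$. The inequalities $F_L\le F\le F_L+1/(2L)$ show that $F$ is continuous and positive. Since the sequence was arbitrary,
\begin{equation}\label{graze}
R\sim v^{2/3}F(v^{1/3}\cos\theta)\qquad(v\to\infty)
\end{equation}
uniformly for $t\ge t_0$ and $|\cos\theta|\le Mv^{-1/3}$.

\sub{5.3}{Normalization and completion of the proof}
Let $t\ge t_0$ and $v\to\infty$, and put $z=v(1-\cos\theta)$. Then $p_t(|\x-\xi|)=p_t(x-1)e^{-z}$, and Lemma \ref{lem1} shows that $R=v+O(1+z)$. The image of the surface measure under $\xi\mapsto z$ is
\[
\Big(\frac{2\pi}v\Big)^\kappa\frac{z^{\kappa-1}}{\Gamma(\kappa)}\Big(1-\frac z{2v}\Big)^{\kappa-1}dz\qquad(0<z<2v).
\]
For $z\le v$ the factor $(1-z/2v)^{\kappa-1}$ is $1+O(z/v)$, while the hemisphere $z>v$ contributes $O(ve^{-v})$ to $\int e^{-z}R\,|d\xi|$. Hence
\[
q^\nu(x,t)=p_t(x-1)\int_{\partial U}e^{-z}R\,|d\xi|=p_t(x-1)\,v\Big(\frac{2\pi}v\Big)^\kappa\big[1+O(1/v)\big].
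\]
It follows that, uniformly in $\theta$,
\begin{equation}\label{final}
\frac{g(\theta;x,t)}{\omega_{d-1}}=\Big(\frac v{2\pi}\Big)^\kappa e^{-v(1-\cos\theta)}\,\frac Rv\,\big[1+O(1/v)\big].
\end{equation}

If $0\le\theta\le\frac12\pi-v^{-1/3}$, then $\cos\theta\ge\frac2\pi v^{-1/3}$, so $b\ge\frac12v\cos\theta$ for large $v$. By (\ref{lit}),
\[
R=v\cos\theta+O(1/\cos^2\theta),
\]
and (\ref{final}) gives part (i) of Theorem \ref{T4}. Part (ii) follows from (\ref{graze}) and (\ref{final}). Finally, (\ref{all}) gives $R/v=(\cos\theta)^++O(v^{-1/3})$ for all $\theta$, which together with (\ref{final}) proves Corollary \ref{cor}. \qed

\section{Appendix}

We recall the usual derivation of (\ref{flux}). Let $\varphi$ be smooth with compact support in $(0,\infty)\times\R^d$. By It\^o's formula,
\[
E_\x[\varphi(\sigma,B_\sigma);\sigma<\infty]=\int_0^\infty dt\int_Dp^0_t(\x,\y)\,(\partial_t+\tfrac12\Delta)\varphi(t,\y)\,d\y .
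\]
The kernel solves the heat equation in $(t,\y)$ and vanishes on $\partial U$. Green's formula therefore turns the right-hand side into
\[
\frac12\int_0^\infty dt\int_{\partial U}\varphi(t,\xi)\,\frac{\partial}{\partial r}p^0_t(\x,r\xi)\Big|_{r=1}\,|d\xi| ,
\]
which is (\ref{flux}).

\end{document}
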